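\documentclass[11pt]{amsart}
\usepackage{latexsym,amsmath,amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\ve}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Transmission eigenvalues in the degenerate case]{The optimal transmission eigenvalue-free region and Weyl asymptotics in the degenerate case}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the isotropic interior transmission problem, with or without absorption, when the refraction indices agree on the boundary and the contrast vanishes there to a finite order. For every smooth domain and every order, the transmission eigenvalues satisfy $|\im\lambda|\le C(|\lambda|+1)^{1/3}$. The exponent $1/3$ is optimal for every order. In spite of the width of this region, the Weyl law holds with remainder $O(r^{d-1+\epsilon})$, and only $O(r^{d+\epsilon}y^{-3})$ eigenvalues of modulus at most $r$ have $|\im\lambda|\ge y$. If the absorption is positive on the boundary, no sign condition on the difference of the indices is needed, and each half-plane has its own Weyl law.
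\end{abstract}

\maketitle

\section{Introduction}

Fix a bounded connected open set $\Omega\subset\mathbb R^d$, $d\ge2$, whose boundary $\Gamma$ is of class $C^\infty$. Fix also real functions $c,n_1,n_2,m,V\in C^\infty(\overline\Omega)$ with $c,n_1,n_2>0$. We study the system
\begin{equation}\label{1.1}
\left\{
\begin{array}{ll}
(\nabla c\nabla+\lambda^2n_1+i\lambda m+V)u_1=0&\mbox{in }\Omega,\\
(\nabla c\nabla+\lambda^2n_2)u_2=0&\mbox{in }\Omega,\\
u_1=u_2,\quad\partial_\nu u_1=\partial_\nu u_2&\mbox{on }\Gamma,
\end{array}
\right.
\end{equation}
$\nu$ being the inner normal. The transmission eigenvalues are those $\lambda\in\mathbb C$ for which it has a non-zero solution in $H^2(\Omega)^2$. They are counted with algebraic multiplicity, that is, with the total length of the Jordan chains. Their role in inverse scattering is described in \cite{CCH}.

The two basic high-frequency questions are how far from the real axis these eigenvalues can be and how many of them there are. Suppose first that $m=V=0$ and that the index jumps:
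\begin{equation}\label{1.2}
n_1\ne n_2\quad\mbox{on}\quad\Gamma.
\end{equation}
Improving on \cite{V1}, Vodev \cite{V2} showed that the eigenvalues then lie in a horizontal strip. By the work of Petkov and Vodev \cite{PV}, this gives a Weyl law with remainder $O(r^{d-1+\epsilon})$.

Condition (\ref{1.2}) excludes every medium whose index is continuous across $\Gamma$, and much less is known in this degenerate case. Discreteness and existence were studied in \cite{SS}, \cite{LV}, and radial examples show that the strip is lost \cite{CLM}. When $n_1-n_2$ vanishes to order $j\ge1$, Vodev \cite{V3} obtained the bound $|\im\lambda|\le C(|\lambda|+1)^{3j/(3j+2)}$. He lowered the exponent in \cite{V4} by means of a better parametrix in the glancing region. To our knowledge, the best available exponent is $1/3+\epsilon$ for $j=1$, the available exponents tend to $1$ as $j\to\infty$, and none of them is known to be optimal.

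For absorbing media, eigenvalue-free regions near the real axis were found in \cite{V5}, \cite{V6}. It is suggested in \cite{V5} that in the presence of absorption a jump condition such as (\ref{1.2}) may be unnecessary for discreteness and localization.

We treat these situations together. Let $D$ be the distance to $\Gamma$. We say that a function $w$ has {\it exact order} $j$ if $w=O(D^j)$ and $\partial_\nu^jw$ has no zeros on $\Gamma$. We assume that one of the following holds:
\begin{equation}\label{1.3}
\begin{array}{lll}
k=2:&n_1-n_2\mbox{ has exact order }j\ge1,&m,V=O(D^j);\\
k=1:&m\mbox{ has exact order }j\ge0,&V=O(D^j),\ n_1-n_2=O(D^{j+2});\\
k=0:&V\mbox{ has exact order }j\ge0,&m=O(D^{j+2}),\ n_1-n_2=O(D^{j+3}).
\end{array}
\end{equation}
The label $k$ is the power of $\lambda$ in the dominant part of the contrast. Nothing is assumed about the geodesics, the curvature of $\Gamma$ or the sign of the contrast inside $\Omega$.

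\begin{Theorem}\label{T1}
Under the condition (\ref{1.3}) there is $C>0$ such that the region
\begin{equation}\label{1.4}
|\im\lambda|\ge C(|\lambda|+1)^{1/3}
\end{equation}
contains no transmission eigenvalues.
\end{Theorem}

For $\ell=1,2$ put $\tau_\ell=(2\pi)^{-d}{\rm vol}(B^d)\int_\Omega(n_\ell/c)^{d/2}$, where $B^d$ is the unit ball.

\begin{Theorem}\label{T2}
Under the condition (\ref{1.3}) there is $r_0$ such that the transmission eigenvalues in $|\lambda|\ge r_0$ are isolated and of finite multiplicity. Let $N(r)$ be the number of them in $r_0\le|\lambda|\le r$, and let $N(r,y)$ be the number of these with $|\im\lambda|\ge y$. For every $\epsilon>0$,
\begin{equation}\label{1.5}
N(r)=2(\tau_1+\tau_2)r^d+O_\epsilon(r^{d-1+\epsilon}),
\end{equation}
\begin{equation}\label{1.6}
N(r,y)\le C_\epsilon r^{d+\epsilon}y^{-3},\qquad y\ge1.
\end{equation}
If $(k,j)=(1,0)$ and $m\ge0$ in $\Omega$, the parts $N_\pm(r)$ of $N(r)$ which come from $\pm\im\lambda>0$ satisfy
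\begin{equation}\label{1.7}
N_+(r)=2\tau_2r^d+O_\epsilon(r^{d-1+\epsilon}),\qquad N_-(r)=2\tau_1r^d+O_\epsilon(r^{d-1+\epsilon}).
\end{equation}
\end{Theorem}

Neither the exponent in (\ref{1.4}) nor the assumption of finite order can be improved upon.

\begin{Theorem}\label{T3}
Let $\Omega=B^d$ and $c=n_2=1$.

(a) For every pair $(k,j)$ allowed in (\ref{1.3}) there are radial coefficients satisfying (\ref{1.3}) and a constant $c_0>0$ such that $N(r,c_0r^{1/3})\ge c_0r^{d-1}$ for all large $r$.

(b) Let $d=3$ and $m=V=0$. There is $n_1\in C^\infty(\mathbb R^3)$, with $n_1>1$ in $\Omega$ and $n_1=1$ outside, which has an unbounded sequence of transmission eigenvalues in a sector $\im\lambda\ge c_0|\lambda|$, $c_0>0$.
\end{Theorem}

\noindent
{\bf Remark 1.} The case $(k,j)=(1,0)$ is the condition $m\ne0$ on $\Gamma$ used in \cite{V5}. Here $n_1-n_2$ may be any smooth function that is $O(D^2)$. It may change sign or vanish to infinite order, and it may be identically zero. For these media Theorems \ref{T1} and \ref{T2} confirm the suggestion mentioned above.

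\noindent
{\bf Remark 2.} In the scheme of \cite{PV} the Weyl remainder is, up to $r^\epsilon$, the product of $r^{d-1}$ and the width of the region which contains the eigenvalues. By Theorem \ref{T3} that scheme cannot give more than $O(r^{d-2/3+\epsilon})$ here. We do not know whether $\epsilon$ can be removed from (\ref{1.5}).

\noindent
{\bf Remark 3.} Theorem \ref{T3}(a) also shows that (\ref{1.6}) is sharp at $y\sim r^{1/3}$, up to the factor $r^\epsilon$. In particular the power $y^{-3}$ cannot be improved.

\medskip

The proofs concern the difference $T(\lambda)$ of the two Dirichlet-to-Neumann maps. It should behave like $\lambda^k\rho^{-j-1}$, where $\rho=(A-\lambda^2)^{1/2}$ and $A$ is the Laplacian on $\Gamma$. When $\im\lambda\sim|\lambda|^{1/3}$, the terms in the expansion of either map do not gain powers of $\lambda$ in the glancing region, while $T$ may be smaller than these terms by a large power. So we do not subtract two parametrices there.

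Instead we write $T$, by Green's formula, as the integral of the contrast against a product of two solutions, and we move the normal variable into the complex domain. On a short slanted segment the equation becomes elliptic with respect to $|\rho|$, and the functional calculus of $A$ is enough to solve it. Complex scaling up to the boundary was used by Harg\'e and Lebeau \cite{HL} and by Sj\"ostrand and Zworski \cite{SZ} for the resonances of strictly convex obstacles. Our contour rises only to a height smaller than $\im\lambda/|\lambda|$, and this is why no convexity is needed.

For Theorem \ref{T2} we use a boundary determinant, as in \cite{PV}, and compensate its poles in the manner of \cite{MM}. The new step is a lower bound for the determinant inside the region where it has zeros. At height $y$ the operator $T$ is invertible up to a perturbation of rank about $r^{d-1}y^{-2}$, and this lets us descend from $y=r^{1/3}$ to $y=r^\epsilon$.

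Sections 2 and 3 contain a priori estimates for real and for complex values of the normal variable. The parametrix is built in Section 4. The three theorems are proved in Sections 5, 6 and 7.

\section{A priori estimates near the boundary}

Let $X$ denote the Euclidean variable and $x$ the distance to $\Gamma$ in the metric $c^{-1}n_2|dX|^2$. Let $A\ge0$ and $dS$ be the Laplacian and the volume element of the induced metric on $\Gamma$. Take a positive $\mu\in C^\infty(\overline\Omega)$ with $n_2dX=\mu^2dx\,dS$ near $\Gamma$. We replace $u_\ell$ by $\mu u_\ell$ and use the measure $\mu^{-2}n_2dX$. The boundary conditions in (\ref{1.1}) do not change, and the equations become $P_\ell u_\ell=0$, where
$$P_2=-\mu n_2^{-1}\nabla c\nabla\mu^{-1}-\lambda^2,\quad P_1=P_2-W,\quad W=n_2^{-1}(\lambda^2(n_1-n_2)+i\lambda m+V).$$
Near $\Gamma$ we have $P_\ell=-\partial_x^2+B_\ell(x)$ with
\begin{equation}\label{2.1}
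B_\ell=A-\lambda^2+E_\ell,\qquad E_\ell(x)=xL_2(x)+x\lambda^2L_0(x)+\lambda L_0'(x).
\end{equation}
Here $L_2$ is a second-order differential operator on $\Gamma$ and $L_0,L_0'$ are functions, all bounded in $C^\infty$ for $|\lambda|\ge1$. We have used that $n_1=n_2$ on $\Gamma$. Condition (\ref{1.3}) gives, in $C^\infty(\Gamma)$,
\begin{equation}\label{2.2}
W(x)=\lambda^kx^j\left(a+O(|\lambda|^{-1}+|x|+|\lambda||x|^2+|\lambda|^2|x|^3)\right),
\end{equation}
where $a\in C^\infty(\Gamma)$ has no zeros and is real or purely imaginary. We put $p=(j+1)/2$, and we omit the index $\ell$ when it plays no role.

We write $(\cdot,\cdot)_0$ for the bilinear pairing on $\Gamma$, $\langle f,g\rangle_0=(f,\bar g)_0$, and $\|\cdot\|_0$ for the $L^2(\Gamma)$ norm. The same symbols without the index refer to $\Omega$ or to a cylinder over $\Gamma$. We also set $\|u\|_1^2=\|\nabla u\|^2+|\lambda|^2\|u\|^2$. The operators $P_\ell$ and $B_\ell(x)$ are symmetric for the bilinear pairings.

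The problem (\ref{1.1}) for $-\bar\lambda$ is the conjugate of that for $\lambda$, and replacing $\lambda$ by $-\lambda$ only changes the sign of $m$. So until the end of Section 5 we suppose that $\re\lambda\ge0$ and $\gamma:=\im\lambda\ge\gamma_0\gg1$. All Sobolev and weight exponents range over a bounded set fixed in advance, on which the constants may depend. Set
$$\theta=\gamma/|\lambda|,\qquad\kappa=(\gamma|\lambda|)^{1/2},\qquad e^{i\alpha}=i\bar\lambda/|\lambda|,$$
$$\rho=(A-\lambda^2)^{1/2},\qquad\sigma=|\rho|,\qquad\omega=(1+|\lambda|^{-2}A)^{1/2}.$$
Thus $0\le\alpha<\pi/2$, $\cos\alpha=\theta$ and $-\pi/2<\arg\rho\le0$. For real $s,n$ we have
\begin{equation}\label{2.3}
\re e^{i\alpha}(s-\lambda^2n)=\theta(s+|\lambda|^2n).
\end{equation}
In particular,
\begin{equation}\label{2.4}
\gamma\le\kappa\le\kappa\omega\le\sigma\le|\lambda|\omega.
\end{equation}

\begin{lemma}\label{L21}
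If $L$ is a differential operator of order $l$ on $\Gamma$ and $s,q\in\mathbb R$, then
\begin{equation}\label{2.5}
\|\sigma^s\omega^{q-l}L\omega^{-q}\sigma^{-s}\|\lesssim|\lambda|^l.
\end{equation}
If $\Pi$ is any spectral projection of $A$, then $\Pi a\Pi$ is invertible on the range of $\Pi$, uniformly in the norm $\|\sigma^s\cdot\|_0$.
\end{lemma}

{\it Proof.} For $s=0$, (\ref{2.5}) is the usual continuity on semiclassical Sobolev spaces. For $n\in\mathbb N$,
\begin{equation}\label{2.6}
\rho^{2n}L\rho^{-2n}=\sum_{h=0}^n\binom nh({\rm ad}_A^hL)\rho^{-2h}.
\end{equation}
The operator ${\rm ad}_A^hL$ has order $l+h$, and $|\lambda|\omega\sigma^{-2}\le1/\gamma$. This gives (\ref{2.5}) for $s=2n$. The general case follows by transposition and interpolation.

In the same way $\rho^{2n}a\rho^{-2n}=a+O(1/\gamma)$ on $L^2$ for $n\in\mathbb Z$. Since $a/|a|$ is locally constant, it commutes with $\Pi$, so $\Pi a\Pi$ is uniformly invertible on $\Pi L^2$. The second assertion follows for $s=2n$, and then for all $s$ by interpolation.
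\eproof

Let ${\bf b}_\ell$ be the symmetric bilinear form on $H^1(\Omega)$ given, for smooth $u$, by ${\bf b}_\ell(u,w)=(P_\ell u,w)-(\partial_xu,w)_0$. By (\ref{2.3}),
\begin{equation}\label{2.7}
\re e^{i\alpha}{\bf b}(u,\bar u)\gtrsim\theta\|u\|_1^2,\qquad u\in H_0^1(\Omega),
\end{equation}
because the lower-order terms are $O(|\lambda|)\|u\|^2=O(\theta/\gamma)\|u\|_1^2$. So $P_\ell$ has an inverse $R_\ell:H^{-1}\to H_0^1$ of norm $O(1/\theta)$. If $P_\ell u=0$ and $u|_\Gamma=f$, we set
$$\cN_\ell f=\partial_xu|_\Gamma,\qquad T=\cN_1-\cN_2.$$
Let $v,w$ be any regular extensions of $f,g$. Then $u=v-RPv$ and $(\cN f,g)_0=-{\bf b}(u,w)$, whence
\begin{equation}\label{2.8}
(\cN f,g)_0=(\partial_xv,g)_0-(Pv,w)+(RPv,Pw).
\end{equation}

We now pass to a model with polynomial coefficients. Fix $0<\beta\le1/3$ and an integer $N\ge(p+3)/\beta$. Let $\widehat B_\ell,\widehat E_\ell,\widehat W$ be the Taylor polynomials in $x$, of degree $2N-1$, of $B_\ell,E_\ell,W$. They satisfy (\ref{2.1}) and (\ref{2.2}) for bounded complex $x$. By Lemma \ref{L21},
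\begin{equation}\label{2.9}
\|\sigma^s\omega^{-1}({\rm ad}_A^h\widehat E(z))\omega^{-1-h}\sigma^{-s}\|\lesssim\kappa^2|\lambda|^h\left(|z|/\theta+1/\gamma\right).
\end{equation}
Choose $x_0\in(0,1)$ so small that $\widehat P=-\partial_x^2+\widehat B$ satisfies (\ref{2.7}) on $(0,x_0)\times\Gamma$. Let $\widehat u$ solve
\begin{equation}\label{2.10}
\widehat P\widehat u=0,\qquad\widehat u(0)=f,\qquad\widehat u(x_0)=0,
\end{equation}
and put $\widehat\cN f=\partial_x\widehat u(0)$. This operator is symmetric for $(\cdot,\cdot)_0$.

\begin{lemma}\label{L22}
For integers $l\ge0$ we have
\begin{equation}\label{2.11}
\|x^l\widehat u\|_1\lesssim\gamma^{-l}|\lambda|^2\|\omega^{1-l}f\|_0.
\end{equation}
If $\gamma\ge|\lambda|^\beta$, then
\begin{equation}\label{2.12}
|((\cN-\widehat\cN)f,g)_0|\lesssim|\lambda|^{-1}\|\sigma^{-p}f\|_0\|\sigma^{-p}g\|_0.
\end{equation}
\end{lemma}

{\it Proof.} The semiclassical calculus gives $(\omega^s\widehat B\omega^{-s}-\widehat B)\omega^{-1}=O(|\lambda|)$ on $L^2$. Hence $\omega^s\widehat P\omega^{-s}$ also satisfies (\ref{2.7}). It annihilates $u_s=\omega^s\widehat u$. Comparing $u_s$ with a cutoff of $e^{-x|\lambda|\omega}\omega^sf$, we get $\|u_s\|_1\lesssim|\lambda|^2\|\omega^{s+1}f\|_0$.

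Let $\phi=x^l$ with $l\ge1$. An integration by parts shows that
$$|\langle[\partial_x^2,\phi]u_s,\phi u_s\rangle|\le2\|\phi'u_s\|\|\phi u_s\|_1+\|\phi'u_s\|^2.$$
So (\ref{2.7}) yields
$$\|x^lu_s\|_1\lesssim\theta^{-1}\|x^{l-1}u_s\|\lesssim\gamma^{-1}\|x^{l-1}u_{s-1}\|_1,$$
and (\ref{2.11}) follows by iteration.

Let $\widehat w$ solve (\ref{2.10}) with datum $g$. Apply (\ref{2.8}) with $v=\chi_0\widehat u$ and $w=\chi_0\widehat w$, where $\chi_0\in C_0^\infty([0,x_0))$ equals $1$ near $0$. The coefficients of $B-\widehat B$ and of $[\partial_x^2,\chi_0]$ contain the factor $x^{2N}$. Therefore the last two terms of (\ref{2.8}) are bounded by
$$C\theta^{-1}\|x^N\widehat u\|_1\|x^N\widehat w\|_1\lesssim|\lambda|^{5-2N\beta}\|\omega^{-p}f\|_0\|\omega^{-p}g\|_0.$$
By (\ref{2.4}) and the choice of $N$ this gives (\ref{2.12}).
\eproof

We make one more reduction. Replace $L^2(\Gamma)$ by the span of the first $n$ real eigenfunctions of $A$, and all tangential operators by their compressions to it. The projection commutes with $A$, so (\ref{2.5}), (\ref{2.9}) and (\ref{2.11}) hold uniformly in $n$. Since (\ref{2.10}) is coercive, these Galerkin approximations of $(\widehat\cN f,g)_0$ converge as $n\to\infty$ whenever $f,g$ are finite sums of eigenfunctions. It is therefore enough to prove estimates for the truncated model, uniformly in $n$. In that model (\ref{2.10}) is an ordinary differential system with polynomial coefficients, so {\it $\widehat u(z)$ is an entire function.}

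\section{A priori estimates in the complex domain}

Let $1/\gamma\le\ve\le\ve_0$, where $\ve_0$ is a small constant, and put
$$\delta=\ve\theta,\qquad\eta=1+i/2.$$
For $0\le\re z\le x_0$ and $|\im z|\le\delta$, the form of $\widehat B(z)-\widehat B(\re z)$ is bounded by $C\delta|\lambda|^2\|\omega f\|_0^2=C\ve\kappa^2\|\omega f\|_0^2$. So for such $z$, by (\ref{2.3}),
\begin{equation}\label{3.1}
\re e^{i\alpha}\langle\widehat B(z)f,f\rangle_0\gtrsim\kappa^2\|\omega f\|_0^2\gtrsim\theta|\langle\widehat B(z)f,f\rangle_0|.
\end{equation}
The first estimate is rough, but it holds for small $\gamma$ too.

\begin{lemma}\label{L31}
If $\gamma\le\re\lambda$ and $\delta/2\le t\le\delta$, then $\|\widehat u(\eta t)\|_0\lesssim|\lambda|^C\|\sigma^{-p}f\|_0$, where $C$ depends only on $p$.
\end{lemma}

{\it Proof.} Let $0\le\re z\le\delta$ and $0\le\im z\le\delta$. The segment from $z$ to $x_0$ has direction $e^{i\vartheta}$ with $\vartheta=O(\ve\theta)$. Integrating along it, we find
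$$-\langle\widehat u'(z),\widehat u(z)\rangle_0=\int\left(e^{i\vartheta}\langle\widehat B\widehat u,\widehat u\rangle_0+e^{-i\vartheta}\|\widehat u'\|_0^2\right)ds.$$
By (\ref{3.1}) it follows that $\re e^{i\alpha}\langle\widehat u'(z),\widehat u(z)\rangle_0\le0$. In other words, $\|\widehat u\|_0$ does not increase in the direction $e^{i\alpha}$.

Since $\cot\alpha\le1$, we can write $\eta t=x+se^{i\alpha}$ with $s\ge0$ and $t/2\le x\le t$. Hence $\|\widehat u(\eta t)\|_0\le\|\widehat u(x)\|_0\lesssim\delta^{-l}\|x^l\widehat u\|_1$. Now use $\delta\ge|\lambda|^{-1}$, (\ref{2.4}), and (\ref{2.11}) with $l\ge p+1$.
\eproof

In the rest of this section we suppose that $\gamma\ge\ve_0^{-4/3}|\lambda|^{1/3}$ and take
\begin{equation}\label{3.2}
\ve=(|\lambda|\gamma^{-3})^{1/4},\qquad\mbox{so that}\qquad\ve\delta\kappa=1,\quad|\lambda|^2=\ve^2\kappa^3.
\end{equation}
Let $\psi\in C_0^\infty((-2,2))$, with $0\le\psi\le1$ and $\psi=1$ on $[0,1]$. Let $0\le\psi_1\in C_0^\infty((x_0/2,x_0))$ have integral $\frac12\int_0^\infty\psi^2$. Define a contour $z(t)$, $0\le t\le x_0$, by
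$$z(0)=0,\qquad z'(t)=1+\tfrac i2\psi(t/\delta)^2-i\delta\psi_1(t).$$
Then $z=\eta t$ on $[0,\delta]$, $z(x_0)=x_0$, $0\le\im z\le\delta$ and $|z|\le2t$. On this contour put $\partial_z=z'^{-1}\partial_t$ and $\cP=-\partial_z^2+\widehat B(z(t))$.

The estimate (\ref{2.11}) only gives decay on the scale $1/\gamma$. The next proposition gives decay on the shorter scale $1/\kappa$ when the source is concentrated where $\sigma\sim\kappa$.

\begin{prop}\label{P32}
Let $\phi=1+\kappa t$, $b=\sigma/\kappa$, and let $K\ge2$ be an even integer. If $\cP U=F$ and $U(0)=U(x_0)=0$, then
\begin{equation}\label{3.3}
\kappa^2\|\phi^KU\|\lesssim\|\phi^KF\|+\|b^KF\|.
\end{equation}
\end{prop}

{\it Proof.} Integration by parts gives
$$\langle\cP U,U\rangle=\int_0^{x_0}\left(z'^{-2}\|\partial_tU\|_0^2-z''z'^{-3}\langle\partial_tU,U\rangle_0+\langle\widehat BU,U\rangle_0\right)dt.$$
We have $\re(e^{i\alpha}z'^{-2})\gtrsim\theta+\psi(t/\delta)^2$. By (\ref{3.2}) we also have $|z''|\lesssim\ve\kappa\psi(t/\delta)+\ve\theta$. In view of (\ref{3.1}) the middle term can be absorbed, and we get
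\begin{equation}\label{3.4}
\kappa^2\|\omega U\|\lesssim\|\omega^{-1}\cP U\|.
\end{equation}
Set $I_1=\|\phi^K\omega U\|$, $I_2=\|b^K\omega U\|$ and $I_0=\kappa^{-2}(\|\phi^KF\|+\|b^KF\|)$. Note that $|z|/\theta+1/\gamma\lesssim\ve\phi$ and $1\le\omega\le b$.

First apply (\ref{3.4}) to $(\rho/\kappa)^KU$. The commutator is given by (\ref{2.6}) and is bounded by (\ref{2.9}). Since $|\lambda|\kappa^{-2}\le1$, we obtain
\begin{equation}\label{3.5}
I_2\lesssim I_0+\ve\sum_{h=1}^{K/2}\|\phi\,\omega^{1+h}b^{K-2h}U\|\lesssim I_0+\ve\|\phi b^{K-1}\omega U\|\lesssim I_0+\ve(I_1+I_2).
\end{equation}
Next apply (\ref{3.4}) to $\phi^KU$. As $|z''|\lesssim\kappa$, this gives
$$I_1\lesssim I_0+\kappa^{-1}\|\phi^{K-1}\partial_tU\|+\|\phi^{K-1}U\|.$$
To bound the derivative, take the real part of $\langle\cP U,\phi^{2K-2}U\rangle$. We have $\re z'^{-2}\gtrsim1$, and (\ref{2.9}) shows that
$$|\langle\widehat BU,U\rangle_0|\lesssim\kappa^2\|bU\|_0^2+\ve\kappa^2\phi\|\omega U\|_0^2.$$
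It follows that
$$\kappa^{-1}\|\phi^{K-1}\partial_tU\|\lesssim I_0+\|\phi^{K-1}bU\|+\ve^{1/2}I_1.$$
By H\"older's inequality, $\|\phi^{K-1}bU\|\le I_1^{1-1/K}I_2^{1/K}$. Hence $I_1\lesssim I_0+I_2$. Together with (\ref{3.5}) this proves that $I_1+I_2\lesssim I_0$.
\eproof

\section{Parametrix on a short complex segment}

We consider $\cP_\ell=-\partial_z^2+\rho^2+\widehat E_\ell(z)$ on the segment $z=\eta t$, $0\le t\le\delta$, for any $\ve\in[1/\gamma,\ve_0]$. Apart from (\ref{2.2}), only the following three facts will be used.
\begin{itemize}
\item The operator $\rho$ is a function of $A$, and $\re(\eta\rho)\ge\sigma/2$, where $\sigma=|\rho|$.
\item Multiplication by a smooth function is uniformly bounded in the norms $\|\sigma^s\cdot\|_0$.
\item For $0\le t\le\delta$,
\begin{equation}\label{4.1}
\|\sigma^{s-1}\widehat E_\ell(\eta t)\sigma^{-s-1}\|+\|\sigma^{s-1}[\rho^2,a]\sigma^{-s-1}\|\lesssim\ve.
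\end{equation}
\end{itemize}
They follow from (\ref{2.4}), (\ref{2.5}) and (\ref{2.9}). We call $f$ {\it admissible} if, on its spectral support with respect to $A$,
\begin{equation}\label{4.2}
(\delta\sigma)^{-1}+|\lambda|^{-1}+\sigma^{-1}+|\lambda|\sigma^{-2}+|\lambda|^2\sigma^{-3}\le5\ve.
\end{equation}
By (\ref{2.4}) it suffices that $\ve\delta\sigma\ge1$ there. Under (\ref{3.2}), therefore, every $f$ is admissible.

\begin{prop}\label{P41}
There are linear maps $\cK_\ell$ such that $\cK_\ell f$ is supported in $0\le t<\delta$ and equals $f$ at $t=0$, and $F_\ell f:=\cP_\ell\cK_\ell f$ is supported in $\delta/2\le t\le\delta$. For $q\ge0$ and $l\ge1$,
\begin{equation}\label{4.3}
\|t^q\sigma^s\cK_\ell f\|\lesssim\|\sigma^{s-q-1/2}f\|_0,
\end{equation}
\begin{equation}\label{4.4}
\|\sigma^sF_\ell f\|\lesssim\delta^{-l-1}\|\sigma^{s-l+1/2}f\|_0.
\end{equation}
Let $T_0=j!\,\lambda^k(2\rho)^{-j-1}a$. If $f$ and $g$ are admissible, then
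\begin{equation}\label{4.5}
\Big|\int(\widehat W\cK_1f,\cK_2g)_0\,dz-(T_0f,g)_0\Big|\lesssim\ve|\lambda|^k\|\sigma^{s-p}f\|_0\|\sigma^{-s-p}g\|_0.
\end{equation}
\end{prop}

{\it Proof.} On the half-line $t>0$ put $\mathcal L=-\partial_t^2+\eta^2\rho^2$ and
$$[v]_{s,q}=\|(1+t\sigma)^q\sigma^s\partial_tv\|+\|(1+t\sigma)^q\sigma^{s+1}v\|.$$
On an eigenspace of $A$, use $t\sigma$ as the variable. Then $\sigma^{-2}\mathcal L$ becomes $-\partial^2+\zeta^2$, with $|\zeta|=|\eta|$ and $\re\zeta\ge1/2$. The Dirichlet Green function of this operator and its first derivative are $O(e^{-|t-t'|/2})$. So the Dirichlet inverse of $\mathcal L$ satisfies
\begin{equation}\label{4.6}
[\mathcal L^{-1}h]_{s,q}\lesssim\|\sigma^{s-1}h\|+\|t^q\sigma^{s+q-1}h\|.
\end{equation}
Let $v_0=e^{-t\eta\rho}f$. The spectral theorem gives $[v_0]_{s,q}\lesssim\|\sigma^{s+1/2}f\|_0$. By (\ref{4.1}) and (\ref{4.6}), a Neumann series solves
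$$v=v_0-\eta^2\mathcal L^{-1}\big({\bf 1}_{[0,\delta]}\widehat E_\ell v\big),$$
and $[v-v_0]_{s,q}\lesssim\ve\|\sigma^{s+1/2}f\|_0$. We set $\cK_\ell f=\chi(t/\delta)v$, where $\chi\in C_0^\infty((-1,1))$ equals $1$ on $[0,1/2]$. Then (\ref{4.3}) is clear. Since $F_\ell f=-\eta^{-2}[\partial_t^2,\chi(t/\delta)]v$ and $t\sim\delta$ on its support, (\ref{4.4}) follows from the bound for $[v]_{s-l,l}$.

If $f$ is admissible, then $t\sigma\gtrsim1/\ve$ on the support of $(1-\chi(t/\delta))v_0$. Hence
\begin{equation}\label{4.7}
\|t^q\sigma^s(\cK_\ell f-e^{-t\eta\rho}f)\|\lesssim\ve\|\sigma^{s-q-1/2}f\|_0.
\end{equation}
We now change the integral in (\ref{4.5}) in three steps, each with an error bounded by the right-hand side.

First replace $\widehat W$ by $\lambda^kz^ja$. This is allowed by (\ref{2.2}) and (\ref{4.2}), because (\ref{4.3}) turns every extra power of $t$ into a factor $\sigma^{-1}$ on $f$. Second, replace $\cK_1$ and $\cK_2$ by $e^{-t\eta\rho}$, using (\ref{4.7}) with $q=j/2$. Third, replace $ae^{-t\eta\rho}f$ by $e^{-t\eta\rho}af$. The difference is $\eta^2\mathcal L^{-1}([\rho^2,a]v_0)$, to which (\ref{4.1}) and (\ref{4.6}) apply.

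What remains is $(T_0f,g)_0$, since $\int_0^\infty(\eta t)^je^{-2t\eta\rho}\eta\,dt=j!(2\rho)^{-j-1}$.
\eproof

\section{Proof of Theorem \ref{T1}}

We first approximate the difference of the Dirichlet-to-Neumann maps.

\begin{Theorem}\label{T51}
The estimate
\begin{equation}\label{5.1}
|((T-T_0)f,g)_0|\lesssim\ve|\lambda|^k\|\sigma^{-p}f\|_0\|\sigma^{-p}g\|_0
\end{equation}
holds in each of the following cases.

(i) $\ve=(|\lambda|\gamma^{-3})^{1/4}\le\ve_0$, and $f,g$ are arbitrary.

(ii) $\ve=|\lambda|^{-\beta/4}\le\ve_0$, $|\lambda|^\beta\le\gamma\le\re\lambda$, and $\theta\sigma\ge|\lambda|^{\beta/2}$ on the spectral supports of $f$ and $g$.
\end{Theorem}

{\it Proof.} By (\ref{2.12}) we may replace $T$ by $\widehat\cN_1-\widehat\cN_2$ and work in the truncated model. In both cases $f$ and $g$ are admissible. If $v,w$ vanish at the far end of a contour starting at $0$, Green's formula reads
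\begin{equation}\label{5.2}
\big[(\partial_zv,w)_0-(v,\partial_zw)_0\big]_{z=0}=\int\big((\cP_1v,w)_0-(v,\cP_2w)_0+(\widehat Wv,w)_0\big)dz.
\end{equation}
Let $\widehat u_1$, $\widehat u_2$ solve (\ref{2.10}) for $\ell=1,2$, with data $f$ and $g$ respectively.

{\it Case (i).} On the contour of Section 3, (\ref{5.2}) gives
\begin{equation}\label{5.3}
((\widehat\cN_1-\widehat\cN_2)f,g)_0=\int(\widehat W\widehat u_1,\widehat u_2)_0\,dz.
\end{equation}
Write $\widehat u_1(z(t))=\cK_1f+U_1$, so that $\cP_1U_1=-F_1f$. Given $q\ge0$, take an even $K\ge q+2$. On the support of $F_1f$ we have $\phi\lesssim1/\ve$. We use Proposition \ref{P32}, then (\ref{4.4}) with $s=K$, $l=K+q+1$ and $\delta^{-1}=\ve\kappa$. This gives
$$\|t^qU_1\|\lesssim\kappa^{-q-2-K}\ve^{-K}\|\sigma^KF_1f\|\lesssim\ve^{q+2}\|\sigma^{-q-1/2}f\|_0.$$
The same holds for $U_2=\widehat u_2-\cK_2g$.

By (\ref{2.2}) and (\ref{3.2}), $|\widehat W(z(t))|\lesssim|\lambda|^kt^j(1+\kappa^3t^3)$. Take $q=j/2$ and $q=(j+3)/2$ in the last estimate and in (\ref{4.3}), and recall that $\kappa\le\sigma$. We see that the terms of (\ref{5.3}) which contain $U_1$ or $U_2$ are bounded by the right-hand side of (\ref{5.1}). The remaining term is given by (\ref{4.5}).

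{\it Case (ii).} Here $\delta\sigma\ge|\lambda|^{\beta/4}$ on the spectral supports, and $\delta\ge|\lambda|^{-1}$. Taking $l$ large in (\ref{4.4}), we get
$$\|\sigma^pF_1f\|\lesssim|\lambda|^{-M}\|\sigma^{-p}f\|_0,\qquad\|\sigma^pF_2g\|\lesssim|\lambda|^{-M}\|\sigma^{-p}g\|_0$$
for any fixed $M$. Let $\widehat w$ solve (\ref{2.10}) for $\ell=1$ with datum $g$. Green's formula for $\cP_1$ on the slanted segment gives
$$(\partial_z\cK_1f|_{z=0}-\widehat\cN_1f,g)_0=\int(F_1f,\widehat w)_0\,dz,$$
and this is negligible by Lemma \ref{L31}. So is $(f,\partial_z\cK_2g|_{z=0}-\widehat\cN_2g)_0$. It remains to apply (\ref{5.2}) to $v=\cK_1f$, $w=\cK_2g$ and to use (\ref{4.3}) and (\ref{4.5}).
\eproof

By Lemma \ref{L21}, $\lambda^{-k}\sigma^pT_0\sigma^p$ is uniformly invertible on $L^2(\Gamma)$. If $\gamma\ge C|\lambda|^{1/3}$ with $C$ large, case (i) shows that $\lambda^{-k}\sigma^pT\sigma^p$ is uniformly invertible too. The common boundary value $f$ of a solution of (\ref{1.1}) satisfies $Tf=0$. Hence $f=0$, and $u_1=u_2=0$ by (\ref{2.7}). This proves Theorem \ref{T1}.
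\eproof

\section{Proof of Theorem \ref{T2}}

Let $\beta=1/(3L)$, where $L$ is a large integer, and let $q$ be large depending on $\beta$. For $r\gg1$ we work in
$$Z=\{r/4<\re\lambda<4r,\ |\im\lambda|<r\}.$$
The space $H^s=H^s(\Gamma)$ carries the norm $\|(1+r^{-2}A)^{s/2}f\|_0$. A quantity is {\it tempered} if it is $O(r^C)$ with $C$ independent of $q$.

We use three classical results.

(A) The operator $\sqrt A$ has $O(r^{d-2})$ eigenvalues in $[r,r+1]$; see \cite{H}.

(B) The Dirichlet eigenvalues of $P_\ell$ lie in $|\im\lambda|<\gamma_0$, and the number of those with $0\le\re\lambda\le r$ is $\tau_\ell r^d+O(r^{d-1})$. Without damping this is the theorem of Seeley \cite{Se}. The damping is a bounded perturbation of the wave generator and is covered by the comparison theorem of Markus and Matsaev \cite{MM}; see also \cite{Sj}.

(C) Let $K$ be a compact rectangle inside an open rectangle $U$. Let $h$ be holomorphic in $U$, with $\log|h|\le M$ and $\max_K\log|h|\ge-M$. Then $h$ has $O(M)$ zeros in $K$, and $\arg h$ changes by $O(M)$ along any segment in $K$ which avoids them. The constants are invariant under translations and dilations. This follows from Jensen's formula and the Borel--Carath\'eodory inequality; see \cite[Chapter I]{Le}.

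\medskip
\noindent{\it The determinant.} We apply Section 4 with new data and without truncation. Take $\eta=1$, let $\delta=\ve$ be a small constant, and put
$$\Lambda=r/\ve,\qquad\rho^2=A+\Lambda^2\psi(A/\Lambda^2).$$
In place of $\widehat E_\ell$ and $\widehat W$ we use the true $B_\ell-A$ and $W$. Now $\sigma^2\sim A+\Lambda^2$, and for $\lambda\in Z$ the three facts listed in Section 4 follow from the semiclassical calculus. Every $f$ is admissible when $r$ is large.

We obtain operators $\cK_\ell(\lambda)$, holomorphic in $Z$. Define $T_\sharp$ by $(T_\sharp f,g)_0=(W\cK_1f,\cK_2g)$. By (\ref{4.5}), $T_\sharp:H^{s-p}\to H^{s+p}$ is invertible for $0\le s\le p+2$, and $T_\sharp^{\pm1}$ are tempered. By (\ref{4.3}) and (\ref{4.4}),
$$S_\ell:=P_\ell\cK_\ell=F_\ell-\Lambda^2\psi(A/\Lambda^2)\cK_\ell=O(r^2):H^{-q}\to L^2((0,\delta);H^q).$$

Write a pair of functions with common trace $f$ as $u_\ell=\cK_\ell f+v_\ell$, $v_\ell\in H_0^1(\Omega)$. In the variables $(f,v_1,v_2)$, the form ${\bf b}_2-{\bf b}_1$ of the problem (\ref{1.1}) has the matrix
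$$\cM=\begin{pmatrix}T_*&-S_1^t&S_2^t\\-S_1&-P_1&0\\S_2&0&P_2\end{pmatrix},$$
where $(T_*f,g)_0={\bf b}_2(\cK_2f,\cK_2g)-{\bf b}_1(\cK_1f,\cK_1g)$. Green's formula (\ref{5.2}), on the real line, gives
$$((T_*-T_\sharp)f,g)_0=(S_1f,\cK_2g-\cK_1g)+(\cK_2f-\cK_1f,S_2g).$$
So $T_*-T_\sharp:H^{-q}\to H^q$ is tempered, and $\cM$ maps $H^{-p}\times H_0^1(\Omega)^2$ to its dual.

On the kernel of $\cM$, the first row shows that $T_\sharp f\in H^q$. Hence $f\in H^2$ and $u_\ell\in H^2(\Omega)$. The same argument applies to Jordan chains. Thus the characteristic values of $\cM$ are the transmission eigenvalues, with the same multiplicities. By (\ref{2.8}), the Schur complement of the two interior blocks is
\begin{equation}\label{6.1}
T=T_*+S_1^tR_1S_1-S_2^tR_2S_2.
\end{equation}

Let $\Theta$ be $\Lambda^2$ times the spectral projection on $(-\infty,\Lambda^2]$ of the Dirichlet realization of $P_2+\lambda^2$. It has rank $O(r^d)$, and $P_\ell+\Theta$ is coercive for $\lambda\in Z$. Set $\cM_0={\rm diag}(T_\sharp,-P_1-\Theta,P_2+\Theta)$. Then $\cM\cM_0^{-1}-I$ has a tempered trace norm, and
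$$D_0:=\det(\cM\cM_0^{-1})=GD_1D_2,\quad G=\det(TT_\sharp^{-1}),\quad D_\ell=\det(P_\ell(P_\ell+\Theta)^{-1}).$$
The functions $D_0,D_1,D_2$ are holomorphic in $Z$ and bounded by $\exp(r^C)$. With multiplicities, the zeros of $D_0$ are the transmission eigenvalues and those of $D_1,D_2$ are the Dirichlet eigenvalues \cite{GS}.

Suppose that $R_1$ and $R_2$, cut off on both sides to $\{x<\delta\}$, are tempered on $L^2$. This is so when $|\im\lambda|\ge\gamma_0$. By (\ref{6.1}), $T-T_\sharp:H^{-q}\to H^q$ is then tempered. If $Q:H^p\to H^{-p}$ is tempered, the singular values of $(T-T_\sharp)Q$ therefore satisfy $s_n\lesssim r^C(1+n^{1/(d-1)}/r)^{p-q}$. For large $q$ this yields
\begin{equation}\label{6.2}
\sum_n\log\big(1+s_n((T-T_\sharp)Q)\big)\lesssim r^{d-1+\beta}.
\end{equation}
We take $Q=T_\sharp^{-1}$ and, where Section 5 allows it, $Q=T^{-1}$. We get
\begin{equation}\label{6.3}
\begin{array}{ll}
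\log|G|\le Cr^{d-1+\beta}&\mbox{for }|\im\lambda|\ge\gamma_0,\\[2pt]
\log|G|\ge-Cr^{d-1+\beta}&\mbox{for }|\im\lambda|\ge r^{1/3+\beta}.
\end{array}
\end{equation}
In particular $D_0\not\equiv0$. Together with Theorem \ref{T1}, this proves the discreteness.

\medskip
\noindent{\it Lower bounds closer to the real axis.} For $r/2\le\xi\le3r$ put
$$K(y)=\{|\re\lambda-\xi|\le y,\ y\le\im\lambda\le2y\},$$
and let $J(y)$ be the lower side of this rectangle.

\begin{lemma}\label{L61}
Let $2r^{2\beta}\le y\le r/10$. Then $\max_{J(y)}\log|G|\ge-Cr^{d-1+\beta}$, and $K(y)$ contains $O(r^{d-1+6\beta}y^{-2})$ transmission eigenvalues. The same is true in the lower half-plane.
\end{lemma}

{\it Proof.} Put $y_n=r^{n\beta}$. By (\ref{6.3}) we may suppose that $y\le2y_{L+1}$. For $2\le n\le L$, let $\Pi_n$ be the spectral projection of $A$ on $\{s:|s-\xi^2|\le r^{2+2\beta}y_n^{-2}\}$. By (A) its rank is $O(r^{d-1+2\beta}y_n^{-2})$. Set
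$$T^{(n)}=(1-\Pi_n)T(1-\Pi_n)+\Pi_n,\qquad T^{(L+1)}=T,$$
$$\mathcal B_n=\{|\re\lambda-\xi|\le8y_{n+1},\ y_n\le\im\lambda\le8y_{n+1}\}.$$
In $\mathcal B_n$ we have $|\lambda^2-\xi^2|\lesssim r^{1+\beta}y_n\le r^{2+\beta}y_n^{-2}$. Hence $\theta\sigma\gtrsim r^\beta$ on the range of $1-\Pi_n$. By Theorem \ref{T51}(ii) and Lemma \ref{L21}, $T^{(n)}:H^{-p}\to H^p$ has a tempered inverse there.

The operators $T-T^{(n)}$ and $T^{(n+1)}-T^{(n)}$ are tempered and have rank at most $4\,{\rm rank}\,\Pi_n$. Put
$$G_n=\det\big(T(T^{(n)})^{-1}\big),\qquad M_n=r^{d-1+3\beta}y_n^{-2},\qquad U_n=M_n-\log|G_n|,$$
and $U_{L+1}=0$. Then $U_n$ is non-negative and superharmonic in $\mathcal B_n$. Since $G_n/G_{n+1}=\det(T^{(n+1)}(T^{(n)})^{-1})$, we have $U_n\le U_{n+1}+2M_n$ on $J(4y_{n+1})$. Moreover $G/G_n=\det(T^{(n)}T_\sharp^{-1})$, so (\ref{6.2}) gives
\begin{equation}\label{6.4}
\big|\log|G/G_n|\big|\lesssim r^{d-1+\beta}\quad\mbox{in}\quad\mathcal B_n.
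\end{equation}

Let $2y_n\le y\le2y_{n+1}$. In the rectangle $\mathcal B_n\cap\{\im\lambda\ge y\}$, the harmonic measure of $J(y)$, seen from any point of $J(4y_{n+1})$, is $\gtrsim y/y_{n+1}\ge r^{-\beta}$. The minimum principle gives
\begin{equation}\label{6.5}
\min_{J(y)}U_n\lesssim r^\beta\Big(\min_{J(4y_{n+1})}U_{n+1}+M_n\Big).
\end{equation}
Since $M_{n+1}=r^{-2\beta}M_n$, a downward induction with $y=4y_n$ shows that $\min_{J(4y_n)}U_n\lesssim r^\beta M_n$. The number of steps does not depend on $r$. Returning to (\ref{6.5}), we get
$$\min_{J(y)}U_n\lesssim r^\beta M_n\lesssim\min\{r^{d-1},\,r^{d-1+6\beta}y^{-2}\}$$
for all $y$ as above. The first assertion now follows from (\ref{6.4}), and the second from (C) applied to $G_n$. The lower half-plane is treated by changing the sign of $m$.
\eproof

\noindent{\it Crossing the real axis.} Let $Y=2r^{2\beta}$ and
$$H(\lambda)=\prod\tanh\frac{\lambda-\lambda'}{10Y},$$
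where $\lambda'$ runs over the zeros of $D_1D_2$ in $Z$. For $|\im\lambda|\le4Y$ we have $|H|\le1$, and $GH$ is holomorphic. By (B), $\log|H|\ge-CYr^{d-1}$ on $J(Y)$.

For $|\im\lambda|\ge\gamma_0$ we have $|D_1D_2|\ge\exp(-r^C)$. By Cartan's minimum modulus theorem \cite[Chapter I]{Le}, such a bound also holds on two vertical segments which cross the strip $|\im\lambda|\le4Y$, within distance $r/100$ of $\re\lambda=r/3$ and of $\re\lambda=7r/2$. So $\log|GH|\le r^C$ on these segments. Their harmonic measure in the rectangle between them is $O(e^{-c'r/Y})$ at points with $|\re\lambda-\xi|\le2Y$. Hence (\ref{6.3}) and the maximum principle give
$$\log|GH|\le Cr^{d-1+\beta}\quad\mbox{for}\quad|\re\lambda-\xi|\le2Y,\ |\im\lambda|\le4Y.$$
By Lemma \ref{L61} we may apply (C) to $GH$ and to $H$. It follows that $\arg G$ changes by $O(r^{d-1+2\beta})$ along any part of $[\xi-iY,\xi+iY]$ which is free of zeros and poles.

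Consider the rectangle $\xi_1\le\re\lambda\le\xi_2$, $|\im\lambda|\le r/10$, where $\xi_1,\xi_2\in[r/2,3r]$ are such that its sides avoid the zeros of $D_0D_1D_2$. Outside $|\im\lambda|\le Y$, its boundary is covered by $O(\log r)$ rectangles $K(y)$ and their reflections. To these we apply (C), (\ref{6.3}) and Lemma \ref{L61}. By the argument principle and (B), the number of transmission eigenvalues with $\xi_1<\re\lambda<\xi_2$ is
$$(\tau_1+\tau_2)(\xi_2^d-\xi_1^d)+O(r^{d-1+2\beta}).$$
By Theorem \ref{T1}, all large eigenvalues satisfy $|\lambda|-|\re\lambda|\le1$. Summing over dyadic $r$ and using the symmetry $\lambda\to-\bar\lambda$, we obtain (\ref{1.5}).

Next consider the eigenvalues with $r\le\re\lambda\le2r$ and $y\le|\im\lambda|\le2y$. If $y\ge Y$, they lie in $O(r/y)$ of the rectangles of Lemma \ref{L61}, so their number is $O(r^{d+6\beta}y^{-3})$. If $y\le Y$, the same bound follows from (\ref{1.5}). Dyadic summation in $y$ and $r$ gives (\ref{1.6}).

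\medskip
\noindent{\it The two half-planes.} Let $(k,j)=(1,0)$ and $m\ge0$. Then $m$ is bounded below in a collar of $\Gamma$, which we may suppose to contain $\{x\le\delta\}$. By Green's formula and unique continuation, $D_1$ has no zeros in $\im\lambda\ge0$ and $D_0$ has no real zeros. The zeros of $D_2$ are real.

If $P_\ell u_\ell=0$ and $u_\ell|_\Gamma=f\in H^{-1/2}$, then
$$\im\langle Tf,f\rangle_0=\big\langle n_2^{-1}(m\,\re\lambda+n_1\im\lambda^2)u_1,u_1\big\rangle-\im\lambda^2\,\|u_2\|^2.$$
Near $[\xi_1,\xi_2]$ the operator $R_1$ exists. Applying it to a cutoff of $u_1$, we get $\|u_1\|\le C(r)\|m^{1/2}u_1\|$. So the form $\im T$ is positive on $\Sigma=[\xi_1,\xi_2]-i\epsilon'$ if $\epsilon'=\epsilon'(r)>0$ is small enough. The form $\im T_\sharp$ is positive there too, by (\ref{4.5}), because $a=im/n_2$ and $\sigma^{-1/2}a\sigma^{1/2}=a+O(1/r)$.

Hence $\det(I+s(T-T_\sharp)T_\sharp^{-1})\ne0$ for $0\le s\le1$ and $\lambda\in\Sigma$. The change of $\arg G$ along $\Sigma$ is therefore the difference of the changes of the argument of this determinant, as $s$ goes from $0$ to $1$, at the two ends of $\Sigma$. An eigenvalue $z$ of $(T-T_\sharp)T_\sharp^{-1}$ contributes $O(\log(1+|z|))$ to such a change. By Weyl's inequality and (\ref{6.2}) the total is $O(r^{d-1+\beta})$, provided the cut-off resolvents are tempered at the two ends.

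For $R_2$ this holds if $\xi_1,\xi_2$ are at distance at least $r^{-d}$ from the zeros of $D_2$. By (B), every unit interval contains such points. For $R_1$, let $\lambda$ be real, let $F$ be supported in $\{x\le\delta\}$ and put $u=R_1F$. Then $\lambda\langle n_2^{-1}mu,u\rangle\le|\langle F,u\rangle|$, so $\|m^{1/2}u\|\lesssim\|F\|$. Both bounds persist for small $\epsilon'$.

Now apply the argument principle to the part of the previous rectangle above $\Sigma$. For small $\epsilon'$ it contains the zeros of $D_2$, no zeros of $D_1$, and only those zeros of $D_0$ for which $\im\lambda>0$. This proves (\ref{1.7}) for $N_+$. The formula for $N_-$ then follows from (\ref{1.5}).
\eproof

\section{Proof of Theorem \ref{T3}}

(a) Let $w=\alpha_0(1-|X|^2)^j$, where $\alpha_0>0$ is small. For $k=2,1,0$ take, respectively,
$$(n_1,m,V)=(1-w,0,0),\quad(1,w,0),\quad(1,0,w).$$
We look for solutions $u_\ell=|X|^{1-d/2}\varphi_\ell(s)Y_n(X/|X|)$, where $Y_n$ is a spherical harmonic of degree $n$. We use the variables $s$ and $\zeta$ defined by
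$$L=n+d/2-1,\quad M=(2L^2)^{1/3},\quad|X|=e^{-s/M},\quad\lambda^2=L^2-M^2\zeta,$$
with $\zeta$ in a fixed disc. The equations become $\varphi_\ell''=q_\ell\varphi_\ell$ on $s>0$, where
$$q_2=\tfrac M2(1-e^{-2s/M})+\zeta e^{-2s/M},\qquad q_1=q_2-M^{-2}e^{-2s/M}W.$$
As $n\to\infty$ we have $q_2\to s+\zeta$ and $q_1\to bs+\zeta$ locally uniformly. Here $b=1+\alpha_0$ if $(k,j)=(2,1)$, and $b=1$ otherwise.

There is $s_0$ such that $\re q_\ell\ge1$ for $s\ge s_0$ and all large $n$. So there is a unique decaying solution with $\varphi_\ell(s_0)=1$. It is holomorphic in $\zeta$ and corresponds to a function $u_\ell$ which is regular at the origin. Since $|\varphi_\ell|''\ge|\varphi_\ell|$ for $s\ge s_0$, it satisfies $|\varphi_\ell|\le e^{s_0-s}$ there. By compactness and uniqueness, it converges to the decaying solution of the limit equation.

The number $\lambda$ is a transmission eigenvalue if the Wronskian of $\varphi_1,\varphi_2$ vanishes at $s=0$. Up to sign, this Wronskian is $\int_0^\infty(q_2-q_1)\varphi_1\varphi_2\,ds$. Divide it by $\lambda^kM^{-j-2}$. By dominated convergence the quotient tends, locally uniformly in $\zeta$, to a nowhere vanishing multiple of
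$$\Psi_b(\zeta)=\int_0^\infty s^j{\rm Ai}(s+\zeta)\,{\rm Ai}(b^{1/3}s+b^{-2/3}\zeta)\,ds.$$

The function $\Psi_1$ is entire of order $3/2$, because its derivative of order $j+1$ is $\pm j!\,{\rm Ai}^2$. It is positive on $\mathbb R$. If it had no zeros, Hadamard's theorem would give $\Psi_1=e^{c_1\zeta+c_2}$. This is impossible, since $\Psi_1$ decays faster than exponentially at $+\infty$. So $\Psi_1$ has a non-real zero. By Hurwitz's theorem, $\Psi_b$ has a non-real zero $\zeta_0$ when $\alpha_0$ is small.

A second application of Hurwitz's theorem gives, for every large $n$, a transmission eigenvalue
$$\lambda_n=L-2^{-1/3}\zeta_0L^{1/3}+o(L^{1/3}).$$
It has one eigenfunction for each $Y_n$, and these span a space of dimension $\gtrsim n^{d-2}$. Summing over $r/4\le n\le r/2$ proves (a).

\medskip
(b) Let $0\le\phi_0\in C_0^\infty((1,2))$, $\phi_0\not\equiv0$, and put $\phi(s)=\phi_0(s)+2\phi_0(s-1)$. The function $\Phi(\zeta)=\int\phi(s)e^{2i\zeta s}ds$ has the factor $1+2e^{2i\zeta}$, so it vanishes at $\zeta_0=(\pi+i\log2)/2$. With $x=1-|X|$, $R_1=10$ and $R_{n+1}=R_n^4$, set
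$$n_1=1+w,\qquad w(x)=w_*(x)+\sum_ne^{-\sqrt{R_n}}\phi(R_nx).$$
Here $w_*$ is smooth and positive on $(0,1]$, equals $e^{-1/x^2}$ near $0$, and is constant near $1$. Extended by $1$, the function $n_1$ is smooth in $\mathbb R^3$.

The radial solutions are $|X|^{-1}\varphi_\ell(x)$, where $\varphi_\ell''+\lambda^2n_\ell\varphi_\ell=0$ and $\varphi_\ell(1)=0$. Let $\lambda=R_n\zeta$ with $\zeta$ near $\zeta_0$, put $s=R_nx$, and normalize $\varphi_\ell=1$ at $s=0$. By (\ref{2.3}) the problem in the variable $s$ is uniformly coercive, and it remains so after conjugation by $e^{c's}$ for a small $c'>0$. Hence $e^{c's}\varphi_\ell$ is bounded in $H^1(ds)$, and $\varphi_\ell\to e^{i\zeta s}$ locally uniformly.

All terms of $w$ other than the $n$-th one, multiplied by $e^{-2c'R_nx}$, add up to $O(\exp(-c''R_n^{2/3}))$. Therefore
$$R_ne^{\sqrt{R_n}}\int_0^1w\varphi_1\varphi_2\,dx\to\Phi(\zeta).$$
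The left-hand side is a non-zero multiple of the Wronskian at $x=0$. By Hurwitz's theorem there are transmission eigenvalues $R_n(\zeta_0+o(1))$, which proves (b).
\eproof

\begin{thebibliography}{CCH}
\frenchspacing

\bibitem[CCH]{CCH} {\sc F. Cakoni, D. Colton and H. Haddar}, {\em Transmission eigenvalues}, Notices Amer. Math. Soc. {\bf 68} (2021), 1499--1510.

\bibitem[CLM]{CLM} {\sc D. Colton, Y.-J. Leung and S. Meng}, {\em Distribution of complex transmission eigenvalues for spherically stratified media}, Inverse Problems {\bf 31} (2015), 035006.

\bibitem[GS]{GS} {\sc I. C. Gohberg and E. I. Sigal}, {\em An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR-Sb. {\bf 13} (1971), 603--625.

\bibitem[HL]{HL} {\sc T. Harg\'e and G. Lebeau}, {\em Diffraction par un convexe}, Invent. Math. {\bf 118} (1994), 161--196.

\bibitem[H]{H} {\sc L. H\"ormander}, {\em The spectral function of an elliptic operator}, Acta Math. {\bf 121} (1968), 193--218.

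\bibitem[LV]{LV} {\sc E. Lakshtanov and B. Vainberg}, {\em Applications of elliptic operator theory to the isotropic interior transmission eigenvalue problem}, Inverse Problems {\bf 29} (2013), 104003.

\bibitem[Le]{Le} {\sc B. Ya. Levin}, {\em Distribution of zeros of entire functions}, Amer. Math. Soc., Providence, 1964.

\bibitem[MM]{MM} {\sc A. S. Markus and V. I. Matsaev}, {\em Comparison theorems for spectra of linear operators and spectral asymptotics}, Trudy Moskov. Mat. Obshch. {\bf 45} (1982), 133--181.

\bibitem[PV]{PV} {\sc V. Petkov and G. Vodev}, {\em Asymptotics of the number of the interior transmission eigenvalues}, J. Spectral Theory {\bf 7} (2017), 1--31.

\bibitem[Se]{Se} {\sc R. Seeley}, {\em An estimate near the boundary for the spectral function of the Laplace operator}, Amer. J. Math. {\bf 102} (1980), 869--902.

\bibitem[SS]{SS} {\sc V. Serov and J. Sylvester}, {\em Transmission eigenvalues for degenerate and singular cases}, Inverse Problems {\bf 28} (2012), 065004.

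\bibitem[Sj]{Sj} {\sc J. Sj\"ostrand}, {\em Asymptotic distribution of eigenfrequencies for damped wave equations}, Publ. Res. Inst. Math. Sci. {\bf 36} (2000), 573--611.

\bibitem[SZ]{SZ} {\sc J. Sj\"ostrand and M. Zworski}, {\em The complex scaling method for scattering by strictly convex obstacles}, Ark. Mat. {\bf 33} (1995), 135--172.

\bibitem[V1]{V1} {\sc G. Vodev}, {\em Transmission eigenvalue-free regions}, Comm. Math. Phys. {\bf 336} (2015), 1141--1166.

\bibitem[V2]{V2} {\sc G. Vodev}, {\em High-frequency approximation of the interior Dirichlet-to-Neumann map and applications to the transmission eigenvalues}, Anal. PDE {\bf 11} (2018), 213--236.

\bibitem[V3]{V3} {\sc G. Vodev}, {\em Parabolic transmission eigenvalue-free regions in the degenerate isotropic case}, arXiv:1702.00675.

\bibitem[V4]{V4} {\sc G. Vodev}, {\em Improved parametrix in the glancing region for the interior Dirichlet-to-Neumann map}, arXiv:1802.01857.

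\bibitem[V5]{V5} {\sc G. Vodev}, {\em Transmission eigenvalue-free regions near the real axis in the anisotropic case}, arXiv:2310.14678.

\bibitem[V6]{V6} {\sc G. Vodev}, {\em Transmission eigenvalue-free regions near the real axis. II}, arXiv:2410.23713.

\end{thebibliography}
\end{document}
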